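# The equilibria of the BGK model of body-attitude coordination in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially homogeneous BGK equation for the alignment of rotation matrices. Degond, Diez, Frouvelle and Merino-Aceituno classified its equilibria on $SO_3(\mathbb R)$ by means of quaternions. For every $n\ge3$, we determine exactly which matrices are, up to a positive factor, the flux of an equilibrium on $SO_n(\mathbb R)$, stable or not. Such a matrix has at most two distinct singular values. Two distinct *nonzero* values occur as soon as $n\ge4$. For $n=4$ their ratio is $1/3$. For $n\geq5$ the possible ratios are exactly the $s\in(0,1)$ with $s>1-2/q$, where $q$ is the multiplicity of the smaller value. These new equilibria are unstable. At large density there are exactly $2n-2$ orbits of equilibria, and we compute their Morse indices.

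## 1. Introduction

In models of body-attitude coordination, each agent carries an orthonormal frame, which it adjusts to the frames of the other agents up to some noise. We consider the spatially homogeneous BGK model of [3] on $SO_n(\mathbb R)$, $n\ge3$:
$$\partial_tf=\rho M_{J_f}-f,\qquad J_f=\int Af(A)\,dA,\qquad M_J(A)=\frac{e^{J\cdot A}}{\int e^{J\cdot A'}dA'} .$$
Here $dA$ is the Haar probability measure, $J\cdot A=\frac12\operatorname{Tr}(J^TA)$, and the density $\rho>0$ is the mass of $f$. The equilibria are the functions $\rho M_J$ whose flux solves the compatibility equation
$$J=\rho\int AM_J(A)\,dA. \tag{1}$$
As observed in [3], $J_f$ follows the gradient flow of
$$V(J)=\tfrac12J\cdot J-\rho\log\int e^{J\cdot A}dA ,$$
whose critical points are the solutions of (1). These come in orbits $\{PJQ:\ P,Q\in SO_n(\mathbb R)\}$. The *index* of an equilibrium is the number of negative eigenvalues of $\operatorname{Hess}V$, and a positive index implies instability. An orbit is *nondegenerate* if the kernel of $\operatorname{Hess}V$ is its tangent space.

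For $n=3$, Degond, Diez, Frouvelle and Merino-Aceituno [3] proved that every solution of (1) is a real multiple of a rotation or has rank one, and they determined the stability of these solutions. Frouvelle [7] obtained the corresponding stability results for the Fokker–Planck model, which has the same equilibria. Both works use quaternions to turn (1) into the Maier–Saupe equation on $\mathbb S^3$. Solutions of the Maier–Saupe equation have at most two distinct eigenvalues, by [6, 11] on $\mathbb S^2$ and by [14] on every sphere. Their stability is studied in [8].

This reduction is specific to $n=3$, and the extension to $SO_n(\mathbb R)$ is raised as a question in the conclusion of [3]. The later works in arbitrary dimension [2, 4] derive macroscopic limits for models with a normalised flux, in which (1) does not arise. We do not know of a published classification of the solutions of (1) for any $n\ge4$.

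We prove the following two theorems.

**Theorem 1 (Equilibria).** *Let $n\ge3$, and let $J\neq0$ have singular values $\sigma_1\ge\dots\ge\sigma_n$. There exist $t>0$ and $\rho>0$ such that $tJ$ solves (1) if and only if $J$ is of one of the following types.*

- **(a)** *$\sigma_1=\dots=\sigma_n$, with either sign of $\det J$.*
- **(b)** *$\sigma_1=\dots=\sigma_p$ and $\sigma_{p+1}=\dots=\sigma_n=0$, with $1\le p\le n-2$.*
- **(c)** *$\det J<0$ and $\sigma_1=\dots=\sigma_p>\sigma_{p+1}=\dots=\sigma_n$ with $1\le p\le n-1$, where $q=n-p$ and $s=\sigma_n/\sigma_1$ satisfy*
$$n\ge5\ \text{ and }\ s>1-\frac2q,\qquad\text{or}\qquad n=4,\ \ q=3,\ \ s=\frac13 .$$

*For type (c) with $n\ge5$, finitely many $t$ are admissible. In all the other cases every $t>0$ is admissible. The density $\rho$ is determined by $tJ$.*

**Theorem 2 (Instability and large densities).** *Let $n\ge3$.*

1. *Equilibria of types (b) and (c) exist only if $\rho>2n$, and they are all unstable.*
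2. *For $\rho$ large enough there are exactly $2n-2$ orbits of equilibria. They are nondegenerate and are listed in the following table.*

| Orbit | Range | Index |
|---|---|---|
| $J=0$ | | $n^2$ |
| type (a), $\det J>0$ | | $0$ |
| type (a), $\det J<0$ | | $n(n+1)/2-1$ |
| type (b), rank $n-2$ | | $2$ |
| type (b), rank $n-q$ | $3\le q\le n-1$ | $q^2$ |
| type (c), with $s\to1-2/q$ as $\rho\to\infty$ | $3\le q\le n-1$ | $q(q+1)/2-1$ |

For $n=3$, type (c) is empty and Theorem 1 is the classification of [3]. Types (a) and (b) solve (1) for reasons of symmetry. Type (c) shows that they do not exhaust the solutions when $n\ge4$, and that there is a continuum of shapes when $n\ge5$. We do not obtain the number of orbits at intermediate densities (see Section 5).

Two arguments replace the quaternions. The first is an induction on $n$, which shows that the second moments along a row of $A$ are ordered oppositely to the singular values of $J$. The second uses a linear differential system for the averages of the principal minors of $A$. After a partial Fourier transform this system becomes cooperative, and this gives the sharp bound $s>1-2/q$.

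Section 2 gathers the identities that we need. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. The appendix contains the proofs of the preliminary lemmas.

**Notations.**

- $|X|$ is the Frobenius norm, and $a_{ij}$ are the entries of $A$.
- For $S\subset\{1,\dots,n\}$, $A_S$ is the principal submatrix indexed by $S$, with $\det A_\emptyset=1$. The set $S\triangle l$ is obtained from $S$ by adding or removing $l$.
- For $\eta=\pm1$, $O_n^\eta$ is the set of orthogonal matrices of determinant $\eta$, with its invariant probability measure $dA$.
- $(\alpha^p,\beta^q)\in\mathbb R^{p+q}$ has $p$ entries $\alpha$ followed by $q$ entries $\beta$.

## 2. Preliminaries: calculus on the orthogonal group

### 2.1 Reduction to diagonal matrices

Given $\eta=\pm1$ and $d\in\mathbb R^n$, we set
$$[F]=\int_{O_n^\eta}F(A)\,e^{\sum_ld_la_{ll}}dA,\qquad Z=[1],\qquad\langle F\rangle=[F]/Z,$$
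$$m_i=\langle a_{ii}\rangle,\qquad\Psi_{ij}=\langle a_{ij}^2\rangle,\qquad C_{ij}=\langle a_{ij}a_{ji}\rangle\qquad(i\ne j).$$
The law of $A$ is invariant under transposition, and under conjugation by orthogonal matrices that commute with $\operatorname{diag}(d)$. In particular $\Psi_{ij}=\Psi_{ji}$ and $\langle A\rangle=\operatorname{diag}(m)$.

As in [3], we use the singular value decomposition. Write $J=2P\operatorname{diag}(d)Q$, with $P,Q$ orthogonal and $d_1\ge\dots\ge d_n\ge0$, and put $\eta=\det(PQ)$. If $\det J=0$ we choose $\eta=1$. The change of variable $A\mapsto P^TAQ^T$ turns (1) into
$$m=g\,d,\qquad g:=2/\rho. \tag{2}$$

### 2.2 Integration by parts

The next two lemmas follow from the invariance of the Haar measure, which is also the source of the known differential equations for $Z$ [10, 12].

**Lemma 2.1.** *For $n\geq2$ and $i\ne j$, we have $m_i=d_i\Psi_{ij}-d_jC_{ij}$. Consequently*
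$$d_im_i-d_jm_j=(d_i^2-d_j^2)\Psi_{ij},\qquad d_jm_i-d_im_j=(d_i^2-d_j^2)C_{ij}, \tag{3}$$
$$m_i\pm m_j=(d_i\pm d_j)(\Psi_{ij}\mp C_{ij}). \tag{4}$$

Note that $\Psi_{ij}\mp C_{ij}=\frac12\langle(a_{ij}\mp a_{ji})^2\rangle$ is positive when $n\ge3$. By (3), a solution of (2) satisfies
$$\Psi_{ij}=g\quad\text{and}\quad C_{ij}=0\qquad\text{whenever }d_i^2\ne d_j^2. \tag{5}$$

**Lemma 2.2 (Principal minors).** *Fix $d$, and let $Z_S(r)$ be the value of $[\det A_S]$ at the parameter $rd$. Then*
$$rZ_S'=-|S|(n-|S|)\,Z_S+r\sum_{l=1}^nd_lZ_{S\triangle l},\qquad Z_{S^c}=\eta Z_S. \tag{6}$$
*In particular $Z_S(0)=0$ if $0<|S|<n$.*

### 2.3 Positivity and concentration

We use the classical positivity principle for cooperative systems (see [13]) in the following singular form.

**Lemma 2.3.** *Let $y\in C^1([0,\infty);\mathbb R^N)$ solve $ry'=(B_0+rB_1)y+h(r)$. Assume that $B_0$ and $B_1$ have nonnegative off-diagonal entries, that $B_0$ is symmetric and negative semidefinite, and that $h\ge0$ and $y(0)\ge0$ componentwise. Then $y\ge0$.*

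*Moreover, if $y_i(r)=0$ for some $r>0$, then $h_i(r)=0$, and $y_j(r)=0$ for every $j\neq i$ such that $(B_0+rB_1)_{ij}>0$.*

**Lemma 2.4.** *Let $\mathcal E(A)=\max_{A'\in O_n^\eta}\sum_l d_la'_{ll}-\sum_l d_la_{ll}$. Then $\langle\mathcal E^2\rangle\le C_n\log^2(2+|d|)$.*

The main case of interest is $\eta=-1$ and $d=(\alpha^p,\beta^q)$, with $\alpha>\beta>0$ and $p,q\geq1$. Then
$$\mathcal E=\beta\mathcal E_1+(\alpha-\beta)\mathcal E_2,\qquad\mathcal E_1=n-2-\operatorname{Tr}A,\qquad\mathcal E_2=p-\sum_{i\le p}a_{ii}. \tag{7}$$
Indeed, every $A\in O_n^-$ has the eigenvalue $-1$, so $\mathcal E_1\ge0$, with equality exactly for the hyperplane reflections. Also $\mathcal E_2\geq0$, and both functions vanish at $\operatorname{diag}(1,\dots,1,-1)$. By symmetry,
$$m_1=1-\frac{\langle\mathcal E_2\rangle}p,\qquad m_n=1-\frac2q+\frac{\langle\mathcal E_2-\mathcal E_1\rangle}q. \tag{8}$$

## 3. Equilibria of the BGK operator

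### 3.1 Characterisation of the equilibria

Theorem 1 rests on four propositions, which are proved in the following subsections.

**Proposition 3.1 (Ordering of the second moments).** *Let $i,j,k$ be distinct. If $d_i^2>d_j^2$, then $\Psi_{ki}<\Psi_{kj}$.*

**Proposition 3.2 (Nonnegative determinant).** *Let $\eta=1$ and $d_i>d_j\ge0$, and assume that $d_l>0$ for all $l\ne j$. Then $d_im_j>d_jm_i$.*

In the two remaining propositions, $\eta=-1$ and $d=(\alpha^p,\beta^q)$, with $p,q\ge1$ and $s=\beta/\alpha\in(0,1)$. We set
$$N(r)=Z_{\{n\}}(r)-sZ_{\{p\}}(r).$$
The vector $rd$ solves (2) for some $g$ if and only if the scalar compatibility equation $N(r)=0$ holds. In that case $g>0$, by (5).

**Proposition 3.3 (Existence, and low dimensions).**

1. *If $n\ge5$ and $s>1-2/q$, the set of zeros of $N$ in $(0,\infty)$ is finite and nonempty.*
2. *If $n\in\{3,4\}$, then $N$ has no zero in $(0,\infty)$, unless $(p,q,s)=(1,3,\frac13)$, in which case $N\equiv0$.*

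**Proposition 3.4 (Sharp bound on the ratio).** *If $n\ge5$ and $s\le1-2/q$, then $N>0$ on $(0,\infty)$.*

**Proof (of Theorem 1).** Let $d\neq0$ solve (2), with nonnegative entries. If $d_i,d_j,d_k$ were pairwise distinct, (5) would give $\Psi_{ki}=\Psi_{kj}$, contradicting Proposition 3.1. So either $d$ is constant, which is type (a), or $d=(\alpha^p,\beta^q)$ with $\alpha>\beta\ge0$.

In the second case, if $\eta=1$, Proposition 3.2 forces $\beta=0$ and $q\ge2$, which is type (b). If $\eta=-1$, then $\beta>0$, and Propositions 3.3 and 3.4 give all the assertions about type (c), including the converse.

Finally, let $d$ be of type (a) or (b). By symmetry, $m_i=m_j$ when $d_i=d_j$. For type (b), changing the signs of two of the last $q$ rows shows that $m_j=0$ for $j>p$. Hence $m=gd$ for some $g$, and $g>0$ by (4). ∎

### 3.2 Proof of Proposition 3.1

Changing the signs of $d_n$ and of the last row of $A$, we may assume $\eta=1$. For a real $n\times n$ matrix $X$, put
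$$\mathcal Z_n(X)=\int_{SO_n}e^{\operatorname{Tr}(X^TA)}dA,\qquad G_n(X)=\int_{SO_n}A\,e^{\operatorname{Tr}(X^TA)}dA .$$
Let $(\mathrm P_n)$ be the proposition in dimension $n$, for all $d\in\mathbb R^n$. Consider also the following statement.

$(\mathrm H_n)$ *For every $X$ there is a concave function $\psi:\mathbb R\to\mathbb R$, with all slopes at least $e^{-\sqrt n|X|}/n$, such that $G_n(X)X^T=\psi(XX^T)$.*

Since $(\mathrm P_2)$ is vacuous, it suffices to prove $(\mathrm P_n)\Rightarrow(\mathrm H_n)$ for $n\geq2$ and $(\mathrm H_{n-1})\Rightarrow(\mathrm P_n)$ for $n\geq3$.

**Step 1: $(\mathrm P_n)\Rightarrow(\mathrm H_n)$.** Write $X=P\operatorname{diag}(d)Q$ with $P,Q\in SO_n(\mathbb R)$ and $d\in\mathbb R^n$. Then
$$G_n(X)X^T=P\operatorname{diag}(Zd_im_i)P^T,\qquad XX^T=P\operatorname{diag}(d_i^2)P^T.$$
Consider the points $(d_i^2,Zd_im_i)$ of the plane. By (3), two of them with the same abscissa coincide. The slope between two distinct ones is $[a_{ij}^2]\ge e^{-\sqrt n|X|}/n$. By $(\mathrm P_n)$, consecutive slopes decrease. We take for $\psi$ the piecewise affine interpolation of these points, extended affinely. If there is only one point, we use the slope $1$.

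**Step 2: a rank-one inequality.** Let $\psi$ be concave, with all slopes at least $\gamma$. Let $\Sigma=\operatorname{diag}(x)-vv^T$, with $x_i\ne x_j$. We claim that
$$v_iv_j\,\psi(\Sigma)_{ij}\le-\gamma\,v_i^2v_j^2. \tag{9}$$
Let $L$ be the affine function that agrees with $\psi$ at $x_i$ and $x_j$. Its slope is at least $\gamma$, so (9) holds with $L$ in place of $\psi$. It remains to show that $v_iv_j(\psi-L)(\Sigma)_{ij}\le0$.

We expand this quantity over an orthonormal basis of eigenvectors $e$ of $\Sigma$. The eigenvalues $\lambda\in\{x_i,x_j\}$ contribute nothing. For the others, the relation $(x_l-\lambda)e_l=v_l\,(v^Te)$ shows that the contribution is
$$v_iv_je_ie_j\,(\psi-L)(\lambda)=v_i^2v_j^2\,(v^Te)^2\,\frac{(\psi-L)(\lambda)}{(\lambda-x_i)(\lambda-x_j)} .$$
This is nonpositive by concavity, which proves (9).

**Step 3: $(\mathrm H_{n-1})\Rightarrow(\mathrm P_n)$.** We may take $k=n$. The last row $\omega=(\omega',\omega_n)$ of a Haar-distributed rotation is uniform on $\mathbb S^{n-1}$. Given $\omega$, the other rows form the matrix $BR$. Here $B$ is Haar-distributed in $SO_{n-1}(\mathbb R)$, and $R$ is any $(n-1)\times n$ matrix that completes $\omega$ to a rotation.

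Let $R_0$ consist of the first $n-1$ columns of $R$, and let $D=\operatorname{diag}(d_1,\dots,d_{n-1})$. Then
$$[F(\omega)]=\int_{\mathbb S^{n-1}}F(\omega)Y(\omega)e^{d_n\omega_n}d\omega,\qquad Y(\omega)=\mathcal Z_{n-1}(X),\qquad X=DR_0^T .$$
We have $\Sigma:=XX^T=D^2-vv^T$ with $v=D\omega'$. In particular $|X|\le|d|$.

Assume first that $D$ is invertible. Let $\partial=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i}$ be the derivative along the rotations generated by $\Omega=e_je_i^T-e_ie_j^T$. When $R$ is rotated together with $\omega$, the derivative of $X$ is $D\Omega D^{-1}X$. With $\psi$ given by $(\mathrm H_{n-1})$ at the point $X$, we obtain
$$\partial Y=\operatorname{Tr}\big(D\Omega D^{-1}\psi(\Sigma)\big)=-\frac{d_i^2-d_j^2}{d_id_j}\,\psi(\Sigma)_{ij}.$$
Since $\partial(\omega_i\omega_j)=\omega_i^2-\omega_j^2$, an integration by parts and (9) give
$$[a_{nj}^2-a_{ni}^2]=\int\omega_i\omega_j\,\partial Y\,e^{d_n\omega_n}d\omega\ \ge\ (d_i^2-d_j^2)\,\frac{e^{-\sqrt n|d|}}{n-1}\int\omega_i^2\omega_j^2e^{d_n\omega_n}d\omega .$$
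The inequality between the two outer terms extends by continuity to singular $D$, and its right-hand side is positive. ∎

### 3.3 Proof of Proposition 3.2

Lemma 2.3, applied to (6), gives $Z_S\ge0$ for all $S$. Suppose that $Z_{\{i,j\}}(r)=0$ for some $r>0$. Adding the other indices one at a time, the second part of that lemma gives $Z_{\{1,\dots,n\}}(r)=0$. This is impossible, because $Z_{\{1,\dots,n\}}=Z_\emptyset>0$. Hence $Z_{\{i,j\}}>0$ on $(0,\infty)$.

For $T$ disjoint from $\{i,j\}$, put $y_T=d_iZ_{T\cup\{j\}}-d_jZ_{T\cup\{i\}}$. Then $y_T(0)=0$, and (6) gives
$$ry_T'=-(|T|+1)(n-|T|-1)\,y_T+r\sum_{l\ne i,j}d_ly_{T\triangle l}+r(d_i^2-d_j^2)Z_{T\cup\{i,j\}} .$$
By Lemma 2.3, $y_\emptyset(1)>0$. ∎

### 3.4 Proof of Proposition 3.3

We label $Z_S$ by the values of $d$ on $S$, so that $N=Z_\beta-sZ_\alpha$. By (6),
$$rN'+(n-1)N=r\alpha\Theta,\qquad\Theta:=(p-qs^2)Z_{\alpha\beta}+(q-1)sZ_{\beta\beta}-(p-1)sZ_{\alpha\alpha}. \tag{10}$$

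**Case 1: $n\ge5$.** Comparing Taylor coefficients in (6) gives $Z_S=O(r^{\min(|S|,n-|S|)})$. In particular $Z_S=O(r^2)$ when $|S|=3$. Using (6) again,
$$Z_{\{i\}}=\frac{rd_i}n+O(r^2),\qquad Z_{\{i,j\}}=\frac{r^2d_id_j}{n(n-1)}+O(r^3).$$
It then follows from (10) that
$$N(r)=\frac{\alpha^3s(1-s^2)}{(n-1)n(n+2)}\,r^3+O(r^4),$$
which is positive for small $r>0$. As $r\to\infty$, Lemma 2.4, (7) and (8) give $N/Z_\emptyset\to1-2/q-s<0$. Since $N$ is analytic, the first assertion follows.

**Case 2: $n=3$.** By (4), in any dimension and for $r>0$, we have $Z_\alpha>|Z_\beta|$, and also $Z_\beta>0$ if $q\ge2$. Using $Z_{S^c}=-Z_S$, we find
$$\Theta=(2s^2-1)N-2s(1-s^2)Z_\alpha\quad\text{if }p=1,\qquad\Theta=sN-2(1-s^2)Z_\alpha\quad\text{if }p=2 .$$
Lemma 2.3, applied to $-N$, gives $N<0$ on $(0,\infty)$.

**Case 3: $n=4$.** In the same way, $\Theta$ is a multiple of a single function $y$, whose equation is read from (6).

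| $(p,q)$ | $y$ | $\Theta$ | $y'+4y/r$ |
|---|---|---|---|
| $(3,1)$ | $Z_{\alpha\alpha}$ | $-(3-s)(1+s)\,y$ | $(\alpha-\beta)Z_\alpha+\alpha(Z_\alpha-Z_\beta)$ |
| $(2,2)$ | $Z_{\alpha\alpha}$ | $-2s\,y$ | $2(\alpha Z_\alpha-\beta Z_\beta)$ |
| $(1,3)$ | $Z_{\alpha\beta}$ | $(1-3s)(1+s)\,y$ | $(\alpha-\beta)Z_\beta+\beta(Z_\alpha-Z_\beta)$ |

The last column is positive, so $y>0$ on $(0,\infty)$. By (10), $N$ has the same sign as $\Theta$, and this proves the second assertion. ∎

### 3.5 Proof of Proposition 3.4

Since $0<s\le1-2/q$, we have $q\ge3$. The functions $Z_S$ now take both signs. We recover positivity by a Fourier transform in some of the indices.

Let $I\subset\{1,\dots,n\}$. For $\varepsilon\in\{\pm1\}^I$ and $T\subset I$, put $\varepsilon^T=\prod_{l\in T}\varepsilon_l$. Let $X_I$ be the adjacency operator of the cube $\{\pm1\}^I$, so that $X_I\varepsilon^T=(|I|-2|T|)\varepsilon^T$. For $K\subset I^c$, define
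$$\widehat Z^I_K(r,\varepsilon)=\sum_{T\subset I}\varepsilon^TZ_{T\cup K}(r),\qquad\mathcal A^I_t=\frac{(X_I+t)^2-n^2}4+r\sum_{l\in I}d_l\varepsilon_l .$$
Since $-4|S|(n-|S|)=(n-2|S|)^2-n^2$, the system (6) becomes
$$r\,\partial_r\widehat Z^I_K=\mathcal A^I_{|I^c|-2|K|}\widehat Z^I_K+r\sum_{l\notin I}d_l\widehat Z^I_{K\triangle l},\qquad\widehat Z^I_{I^c\setminus K}=-\varepsilon^I\widehat Z^I_K. \tag{11}$$
For $0\le t\le n-|I|$, the matrix $(X_I+t)^2-n^2$ is symmetric, negative semidefinite, and nonnegative off the diagonal. So half of the system (11) is cooperative, and the other half is its reflection. The next lemma uses this structure.

**Lemma 3.5 (Folding).** *Let $1\le\ell\le n-|I|$ and $\chi:\{\pm1\}^I\to\{\pm1\}$. Let $y_k(r,\varepsilon)$, $0\le k\le\ell$, be smooth in $r\geq0$, with $y_{\ell-k}=\chi y_k$. Assume that for $k\le\ell/2$,*
$$ry_k'=\mathcal A^I_{\ell-2k}y_k+r\beta\big((\ell-k)y_{k+1}+ky_{k-1}\big)+h_k,\qquad h_k\ge0,\qquad y_k(0,\cdot)\ge0 .$$
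*Assume also that $y_0(r,\cdot)\not\equiv0$ for each $r>0$. Then $y_k>0$ for $r>0$ and $k\le\ell/2$, except that $y_{\ell/2}=0$ where $\chi=-1$.*

**Proof.** We keep only the unknowns with $k\le\ell/2$. If $\ell$ is odd, the last equation contains $y_{k+1}=\chi y_k$, which is a diagonal term. If $\ell$ is even, its coupling term is $r\beta\frac\ell2(1+\chi)y_{k-1}$. So Lemma 2.3 applies, and $y_k\ge0$.

Suppose that $y_k(r,\varepsilon)=0$ outside the exceptional case. By Lemma 2.3, $y_{k-1},\dots,y_0$ all vanish at $(r,\varepsilon)$. The coefficient of $X_I$ in $\mathcal A^I_\ell$ is positive and the cube is connected, so $y_0(r,\cdot)\equiv0$. This is excluded. ∎

From now on $I_0=\{1,\dots,p-1\}$, $\mathcal A_t=\mathcal A_t^{I_0}$, $\pi=-\varepsilon^{I_0}$ and $\mu_k=q-2k$. For $K\subset\{p+1,\dots,n\}$ with $|K|=k$, put
$$u_k=\widehat Z^{I_0}_K,\qquad v_k=\widehat Z^{I_0}_{K\cup\{p\}}.$$
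By (11), we have $v_{q-k}=\pi u_k$ and
$$\begin{aligned}ru_k'&=\mathcal A_{\mu_k+1}u_k+r\beta\big((q-k)u_{k+1}+ku_{k-1}\big)+r\alpha v_k,\\ rv_k'&=\mathcal A_{\mu_k-1}v_k+r\beta\big((q-k)v_{k+1}+kv_{k-1}\big)+r\alpha u_k.\end{aligned} \tag{12}$$
The inequalities below hold for all $r>0$ and all $\varepsilon$.

**Step 1: signs of the $u_k$.** Apply Lemma 3.5 to (11) with $I=I_0\cup\{p\}$ and $\ell=q$. Here $y_k=u_k+\varepsilon_pv_k$, and the mean of $y_0$ over the cube is $Z_\emptyset>0$. We obtain
$$u_k>|v_k|\quad\text{for }k<q/2,\qquad u_{q/2}>0\quad\text{if $q$ is even}. \tag{13}$$
Next take $I=I_0\cup\{p,n\}$ and $\ell=q-1$, so that $y_k=u_k+\varepsilon_pv_k+\varepsilon_nu_{k+1}+\varepsilon_p\varepsilon_nv_{k+1}$. Adding the values at $(\varepsilon_p,\varepsilon_n)$ and $(-\varepsilon_p,-\varepsilon_n)$ gives $u_k\ge|v_{k+1}|$ for $k\le(q-1)/2$.

**Step 2: signs of the $v_k$.** By (12), the functions $y_k=v_k\pm u_{k+1}$ solve the system of Lemma 3.5 with $I=I_0$, $\ell=q-1$, $\chi=\pm\pi$ and
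$$h_k=r(\alpha\pm\beta)(u_k\pm v_{k+1}).$$
This source is nonnegative by Step 1, and $y_k$ vanishes at $r=0$. The mean of $y_0$ is $Z_\alpha\pm Z_\beta>0$. For each $(k,\varepsilon)$, at most one of the two signs is exceptional. Adding the two conclusions, we get
$$v_k>0\quad\text{for }k\le(q-1)/2. \tag{14}$$

**Step 3: a cooperative system containing $N$.** Let $\kappa=\lfloor(q-3)/2\rfloor$, and let $\tau_k=\mu_{k+1}/\mu_k$ for $k\le\kappa+1$. Then $\tau_k>0$ for $k\le\kappa$, and $\tau_0=1-2/q$. The hypothesis says that $\theta:=s/\tau_0\in(0,1]$. Define
$$N_k=u_{k+1}-\theta\tau_kv_k\quad(0\le k\le\kappa),\qquad N_{\kappa+1}=u_{\kappa+2}-\tau_{\kappa+1}v_{\kappa+1}.$$
These functions vanish at $r=0$, and the mean of $N_0$ over the cube is $N$. Since $\tau_{\kappa+1}=0$ for even $q$ and $\tau_{\kappa+1}=-1$ for odd $q$, we have
$$N_{\kappa+1}=u_{q/2}>0\quad(q\text{ even}),\qquad N_{\kappa+1}=(1+\pi)\,v_{(q-1)/2}\ge0\quad(q\text{ odd}). \tag{15}$$

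For $k\le\kappa$, set $c_k=\beta\big(1+\frac{2q}{\mu_k\mu_{k+1}}\big)$. This sequence is strictly increasing, and $c_0=\beta/\tau_0=\theta\alpha$. From $2k=q-\mu_k$ one checks that
$$\frac{c_k}\beta=\frac{k+1}{\tau_k}-\frac k{\tau_{k-1}}=(q-k)\tau_k-(q-k-1)\tau_{k+1}, \tag{16}$$
where terms carrying a factor $k$ are omitted when $k=0$.

By (12), for $k\le\kappa$ we have $rN_k'=\mathcal A_{\mu_k-1}N_k+rR_k$, where
$$R_k=\beta(q-k-1)u_{k+2}+\big(\alpha-\theta\beta(q-k)\tau_k\big)v_{k+1}+\big(\beta(k+1)-\theta\alpha\tau_k\big)u_k-\theta\beta k\tau_kv_{k-1}.$$
We eliminate $u_{k+2}$ using $N_{k+1}$, and $v_{k-1}$ using $N_{k-1}$. With (16), this gives
$$R_k=\beta(q-k-1)N_{k+1}+\beta k\frac{\tau_k}{\tau_{k-1}}N_{k-1}+(c_k-c_0)(\tau_ku_k-v_{k+1})+(1-\theta)(\alpha+\tilde c_k)v_{k+1},$$
where $\tilde c_k=c_k$ for $k<\kappa$ and $\tilde c_\kappa=\beta(q-\kappa)\tau_\kappa$. Finally,
$$\tau_ku_k-v_{k+1}=-N_k+\big\{\tau_k(u_k-\theta v_k)+(u_{k+1}-v_{k+1})\big\},$$
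and the expression in braces is positive by (13), because $k+1<q/2$.

In view of (14) and (15), the vector $(N_0,\dots,N_\kappa)$ therefore solves a cooperative system with a nonnegative source, the term $N_{\kappa+1}$ being part of the source. Lemma 2.3 gives $N_k\ge0$.

**Step 4: strict inequality.** Suppose that $N(r)=0$ for some $r>0$. Then $N_0(r,\cdot)\equiv0$. By the second part of Lemma 2.3, the functions $N_1,\dots,N_\kappa$ and all the source terms vanish at $r$, for every $\varepsilon$.

By (15), $q$ is then odd and $\pi\equiv-1$, which means that $p=1$. If $\kappa\ge1$, the source at $k=1$ is positive because $c_1>c_0$. Hence $\kappa=0$, so $q=3$ and $n=4$, contrary to the hypothesis. ∎

## 4. Stability of the equilibria and large densities

### 4.1 The Hessian of the potential

Let $d$ solve (2). Let $\Gamma$ be the covariance operator of $A$ for the Frobenius product. In the coordinates of Section 2.1,
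$$\operatorname{Hess}V(H,H)=\frac\rho4\Big(g|H|^2-\operatorname{Var}\operatorname{Tr}(H^TA)\Big).$$
The index is thus the number of eigenvalues of $\Gamma$ that exceed $g$.

Let $W$ be the space of diagonal matrices that are constant on each block of equal entries of $d$ and vanish where $d$ vanishes. We identify diagonal matrices with vectors.

**Lemma 4.1.** *Let $d\ne0$ solve (2). The space of $n\times n$ matrices is the orthogonal sum of the following $\Gamma$-invariant subspaces:*

- *the tangent space of the orbit, on which $\Gamma=g$;*
- *for each nonzero block, the trace-free symmetric matrices supported in that block, on which $\Gamma=\Psi_{ij}+C_{ij}=2\Psi_{ij}-g$, where $i\neq j$ are indices of the block;*
- *the space $W$;*
- *for type (b), the matrices supported in the lower $q\times q$ block.*

**Proof.** Conjugation by diagonal sign matrices shows that, for $i\neq j$, the entry $a_{ij}$ is centred and is correlated only with $a_{ij}$ and $a_{ji}$. Hence $e_ie_j^T\pm e_je_i^T$ is an eigenvector of $\Gamma$, with eigenvalue $\Psi_{ij}\pm C_{ij}$.

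If $d_i\ne d_j$, both eigenvalues equal $g$, by (5). If $d_i=d_j\ne0$, then $\Psi_{ij}-C_{ij}=g$, by (4). The corresponding eigenvectors span the tangent space of the orbit.

Within a block, the conjugates of $e_ie_j^T+e_je_i^T$ span the trace-free symmetric matrices, and $\Gamma$ commutes with these conjugations. The map $d\mapsto m$ preserves $W$ and its differential is $\Gamma$, so $W$ is invariant. The last subspace is the orthogonal complement of the others. ∎

For a pair of indices $i\ne j$, we shall use the complex variables
$$z=(a_{ii}+a_{jj})+\mathrm i(a_{ij}-a_{ji}),\qquad w=(a_{ii}-a_{jj})+\mathrm i(a_{ij}+a_{ji}).$$
Left and right multiplications by rotations of the plane $(i,j)$ rotate $z$ and $w$ by independent angles. They fix the diagonal entries $a_{ll}$ with $l\neq i,j$.

### 4.2 Proof of the first point of Theorem 2

Let $d=(\alpha^p,\beta^q)$ be of type (b) or (c).

**Case 1: $q\ge2$.** Take $(i,j)=(n-1,n)$. Proposition 3.1 and (5) give $\Psi_{n,n-1}>\Psi_{n1}=g$. One of the two eigenvalues $\Psi_{ij}\pm C_{ij}$ therefore exceeds $g$, and the index is positive.

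Next, by symmetry, $4\langle a_{nn}^2\rangle-4\Psi_{ij}=\langle\operatorname{Re}(z^2+w^2)\rangle$. The weight depends on the arguments of $z$ and $w$ only through $e^{\beta\operatorname{Re}z}$. Since $\int_0^{2\pi}\cos(2\varphi)e^{t\cos\varphi}d\varphi\ge0$, we get $\langle a_{nn}^2\rangle\ge\Psi_{ij}>g$.

**Case 2: $q=1$.** Take $(i,j)=(1,n)$. By the invariance just noted,
$$\int_{O_n^-}\exp\Big(\operatorname{Re}(\bar\xi z)+\operatorname{Re}(\bar\zeta w)+\sum_{1<l<n}d_la_{ll}\Big)dA=F(|\xi|^2,|\zeta|^2)$$
for a function $F$ that is smooth on $(0,\infty)^2$. The equilibrium corresponds to $\xi=\frac{\alpha+\beta}2$ and $\zeta=\frac{\alpha-\beta}2$. We differentiate there in the imaginary directions, with subscripts denoting partial derivatives of $F$. By (5),
$$2F_1=[(\operatorname{Im}z)^2]=2gZ,\qquad2F_2=[(\operatorname{Im}w)^2]=2gZ,$$
and at fourth order,
$$12F_{11}=[(\operatorname{Im}z)^4],\qquad4F_{12}=[(\operatorname{Im}z)^2(\operatorname{Im}w)^2],\qquad12F_{22}=[(\operatorname{Im}w)^4].$$

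Now $\operatorname{Im}z$ and $\operatorname{Im}w$ are the first coordinates of the vectors $Y_\mp=(a_{ln}\mp a_{nl})_{l\le p}$. These two vectors are orthogonal, because the last row and the last column of $A$ have the same norm. Their joint law is invariant under the orthogonal group of $\mathbb R^p$. Averaging over this group gives
$$x^2F_{11}+2xyF_{12}+y^2F_{22}=\frac{\big[(x|Y_-|^2+y|Y_+|^2)^2\big]}{4p(p+2)} .$$
There are reflections with $Y_-=0\ne Y_+$, and $Y_-\not\equiv0$. Hence $\operatorname{Hess}F$ is positive definite.

Differentiating twice in the real direction $(x,y)\neq0$, we obtain
$$[(x\operatorname{Re}z+y\operatorname{Re}w)^2]>2gZ(x^2+y^2).$$
Equivalently, $\langle(\operatorname{Tr}HA)^2\rangle>g|H|^2$ for every nonzero diagonal matrix $H$ supported on the indices $1$ and $n$.

If we choose such an $H$ orthogonal to $\operatorname{diag}(d)$, then $\operatorname{Tr}HA$ is centred by (2), so the index is positive. If we choose $H=e_ne_n^T$, we get $\langle a_{nn}^2\rangle>g$.

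In both cases $1=\sum_l\langle a_{nl}^2\rangle>ng$, that is, $\rho>2n$. ∎

### 4.3 Proof of the second point of Theorem 2

We let $g\to0$ and write $\delta=g\log(1/g)$. Consider the following $2n-3$ vectors $x^*$, each with its sign $\eta$:
$$\begin{aligned}\eta=1:&\qquad(1^n),\qquad(1^p,0^q)\quad\text{for }2\le q\le n-1;\\ \eta=-1:&\qquad\big(1^p,(1-\tfrac2q)^q\big)\quad\text{for }3\le q\le n.\end{aligned}$$
Up to the sign of one coordinate, they are barycentres of faces of Horn's polytope of diagonals of rotations [9].

We first record a pointwise bound. If $q=2$ and $(i,j)=(n-1,n)$, then
$$|z|\le C\mathcal E_2\ \text{ on }O_n^-,\qquad|w|\le C\mathcal E_2\ \text{ on }O_n^+. \tag{17}$$
To see this, let $U$ and $T$ be the upper and lower diagonal blocks of $A$. The positive semidefinite matrix $I_2-T^TT$ has trace $p-|U|^2\le2\mathcal E_2$. When $\mathcal E_2$ is small, $\det T=\eta\det U$ has the sign of $\eta$. So $T$ lies within $O(\mathcal E_2)$ of $O_2^\eta$. Since $z$ vanishes on $O_2^-$ and $w$ vanishes on $O_2^+$, (17) follows.

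**Step 1: one solution near each $x^*$.** Let $W$ be the space attached to the pattern of $x^*$, and let $\mathcal B$ be a small closed ball of $W$ centred at $x^*$. The map $\Phi(x)=m(x/g)$ preserves $W$, and its fixed points correspond to the solutions of (2) in $W$.

For $x\in\mathcal B$ and $d=x/g$, the nonzero values of $d$ are of order $1/g$. So is their difference, when there are two of them. For $H\in W$, the function $\operatorname{Tr}(HA)-\sum_lH_{ll}x^*_l$ is a multiple of $g\mathcal E$ if $\dim W=1$, and a linear combination of $\mathcal E_1$ and $\mathcal E_2$ if $\dim W=2$. In both cases the coefficients are $O(|H|)$. By Lemma 2.4 and (7), its mean square is $O(\delta^2|H|^2)$. Hence, uniformly on $\mathcal B$,
$$\Phi-x^*=O(\delta),\qquad D\Phi=g^{-1}\Gamma|_W=O(\delta^2/g)=o(1). \tag{18}$$
For small $g$, the map $\Phi$ is a contraction of $\mathcal B$, and it has exactly one fixed point there.

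**Step 2: there are no other solutions.** Take a sequence of nonzero solutions with $g\to0$. We may assume that the type, $p$ and $\eta$ are fixed. It suffices to show that $m=gd$ tends to the corresponding $x^*$ along a subsequence.

By (4), $g=\Psi_{12}-C_{12}$, which is bounded below when $d$ is bounded. Hence $\alpha=d_1\to\infty$. For types (a) and (b), Lemma 2.4 now gives $m\to x^*$.

For type (c), we first show that $\langle\mathcal E_2\rangle\to0$. If $\beta$ is bounded, this follows from Lemma 2.4 and (7). Otherwise we may assume that $\beta\to\infty$. Let $\nu_\beta$ be the law of $A$ for the parameter $(\beta^n)$. It is invariant under conjugation and concentrates on $\{\mathcal E_1=0\}$. It therefore converges weakly to the uniform law $\nu$ on hyperplane reflections.

The law for the parameter $d$ is proportional to $e^{-(\alpha-\beta)\mathcal E_2}\nu_\beta$. If $\alpha-\beta$ were bounded along a subsequence, $g=\Psi_{1n}$ would be bounded below. Hence $\alpha-\beta\to\infty$. The mean of $\mathcal E_2$ under the normalised measure $e^{-t\mathcal E_2}\nu_\beta$ is nonincreasing in $t$. Thus, for each fixed $t$,
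$$\limsup\,\langle\mathcal E_2\rangle\le\frac{\int\mathcal E_2e^{-t\mathcal E_2}d\nu}{\int e^{-t\mathcal E_2}d\nu}.$$
The right-hand side tends to $0$ as $t\to\infty$. So $\langle\mathcal E_2\rangle\to0$, and $m_1\to1$. We now distinguish three cases.

- If $q\ge3$, Theorem 1 gives $\beta\ge\alpha/3$. Then $\langle\mathcal E_1\rangle\to0$ by Lemma 2.4, and $m\to x^*$ by (8).
- If $q=1$, then (8) gives $\limsup m_n\le-1$. This contradicts $m_n=g\beta>0$.
- If $q=2$, then (17) gives $m_n\to0$. Hence $\beta/\alpha\to0$ and $g\sim1/\alpha$. By (4), (17) and Lemma 2.4, $g=\frac12\langle(\operatorname{Im}z)^2\rangle=O(\delta^2)$, which is impossible.

Together with $J=0$, this gives exactly $2n-2$ orbits.

**Step 3: the indices.** At $J=0$, $\Gamma$ is $1/n$ times the identity, so the index is $n^2$. For the other orbits we use Lemma 4.1. By (18), $\Gamma<g$ on $W$.

- *Type (a), $\eta=1$.* We have $|a_{12}+a_{21}|\le n-\operatorname{Tr}A$, so $\Psi_{12}+C_{12}=O(\delta^2)<g$. The index is $0$.
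- *Type (a), $\eta=-1$.* The law of $A$ tends to $\nu$, so $\Psi_{12}+C_{12}$ has a positive limit. The index is $n(n+1)/2-1$.
- *Type (c).* By Proposition 3.1 and (5), $\Psi_{ij}<g$ inside the upper block and $\Psi_{ij}>g$ inside the lower block. The index is $q(q+1)/2-1$.
- *Type (b).* The upper block contributes nothing, for the same reason. The lower block of $A$ converges in law to the Haar measure of $SO_q(\mathbb R)$. If $q\ge3$, its covariance tends to $1/q$ times the identity, and the index is $q^2$. If $q=2$, two eigenvalues tend to $1$, and the other two are $O(\delta^2)$ by (17). The index is $2$.

In each case, the eigenvalue $g$ occurs only on the tangent space of the orbit. ∎

## 5. Conclusion

We have found, in every dimension, all the shapes that the flux of an equilibrium can take, and we have described the whole set of equilibria at large density. The same results describe the steady states of the Fokker–Planck model, since these are also given by (1). Theorem 1 does not prescribe $\rho$. Its necessary condition therefore persists when the alignment intensity is a positive function of $|J_f|$, as in [5]. For kernels that are not linear in $A$, the case of rod-like polymers [1] suggests that less symmetric equilibria may appear.

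The full phase diagram, which [3] obtains for $n=3$, is not established here for $n\geq4$. In particular, for $n\ge5$ we expect each ray of type (c) to carry exactly one equilibrium, whereas we prove only that it carries at least one and finitely many. At intermediate densities, Lemma 4.1 determines the index of these equilibria only up to the contribution of the plane $W$. We have not studied the stability of type (a) in that range.

## Appendix A. Proofs of the preliminary lemmas

**Proof (of Lemmas 2.1 and 2.2).** It suffices to work at $r=1$. Let $i\in S$ and $j\notin S$. Let $\Delta^{ij}$ be the determinant obtained from $A_S$ by replacing its row $i$ with $(a_{jl})_{l\in S}$.

Consider the infinitesimal left rotation that sends row $i$ to row $j$, and row $j$ to minus row $i$. It sends $\Delta^{ij}$ to $-\det A_S$, and $\sum_l d_la_{ll}$ to $d_ia_{ji}-d_ja_{ij}$. By invariance of $dA$,
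$$Z_S=\big[\Delta^{ij}(d_ia_{ji}-d_ja_{ij})\big]. \tag{19}$$
For $S=\{i\}$, this is Lemma 2.1.

Expanding a bordered determinant gives the first of the following identities:
$$\sum_{i\in S}a_{ij}\Delta^{ij}=a_{jj}\det A_S-\det A_{S\cup\{j\}},\qquad\sum_{j\notin S}a_{ji}\Delta^{ij}=\det A_{S\setminus\{i\}}-a_{ii}\det A_S .$$
For the second, extend the sum to all $j$. By orthogonality, this amounts to replacing row $i$ with $e_i^T$, which gives $\det A_{S\setminus\{i\}}$. The added terms $j\in S$ contribute $a_{ii}\det A_S$.

Summing (19) over $i\in S$ and $j\notin S$, we find
$$|S|(n-|S|)Z_S=\sum_ld_lZ_{S\triangle l}-\Big[\det A_S\sum_ld_la_{ll}\Big].$$
The last bracket is $Z_S'(1)$. The second relation in (6) is Jacobi's identity $\det A_{S^c}=\det A\,\det A_S$ for orthogonal matrices. ∎

**Proof (of Lemma 2.3).** Write $y=y^+-y^-$ componentwise, and put $B=B_0+rB_1$. The vectors $y^+$ and $y^-$ have disjoint supports, so $(y^-)^TBy^+\ge0$. Therefore
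$$\tfrac r2\big(|y^-|^2\big)'\le(y^-)^TBy^-\le r\|B_1\|\,|y^-|^2 ,$$
and Grönwall's lemma gives $y^-=0$.

If $y_i(r)=0$ with $r>0$, then $y_i'(r)=0$. The $i$-th equation then expresses $0$ as a sum of nonnegative terms, so each of them vanishes. ∎

**Proof (of Lemma 2.4).** Let $k=\dim O_n^\eta$. We have $\mathcal E\le1$ on a ball of radius $(2+|d|)^{-1}$ around a zero of $\mathcal E$. Hence $\int e^{-\mathcal E}dA\ge c\,(2+|d|)^{-k}$. Splitting according to whether $\mathcal E\le L$ or not, we get, for $L\ge2$,
$$\langle\mathcal E^2\rangle\le L^2+c^{-1}(2+|d|)^kL^2e^{-L}.$$
It remains to take $L=2+k\log(2+|d|)$. ∎
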